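\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cF{{\mathcal F}}
\def\ddb{i\partial\bar\partial}
\def\Im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\qed{\hfill$\Box$\medskip}
\def\pf{\noindent{\bf Proof:} }

\begin{document}

\begin{center}
{\Large\bf A Grauert--Riemenschneider Criterion\\[0.2cm]
for Line Bundles with\\[0.2cm]
Everywhere Degenerate Curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small\sl\noindent Let $L$ be a semipositive line bundle on a compact complex manifold $X$, and suppose that at some point its curvature has corank one and is 2-nondegenerate. We prove that $K_X+mL$ is big for large $m$, so that $X$ is Moishezon, provided the curvature is real-analytic, or such points are dense, or $X$ is K\"ahler. No point of strict positivity is required.}
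\end{quotation}

\section{Introduction}\label{intro}

Let $X$ be a compact connected complex manifold of dimension $n\ge2$ and $L$ a holomorphic line bundle on $X$ with a smooth Hermitian metric. If $e$ is a local holomorphic frame of $L$ and $|e|^2=e^{-\varphi}$, the curvature of $L$ is the closed form $\theta=\ddb\varphi$. It represents $2\pi c_1(L)$, and $L$ is called semipositive if $\theta\ge0$. We write tensor products of line bundles additively and denote the canonical bundle by $K_X$. A line bundle $E$ is big if $\limsup k^{-n}h^0(X,kE)>0$. The manifold $X$ is Moishezon if it carries a big line bundle or, equivalently, is bimeromorphic to a projective manifold. It belongs to Fujiki's class ${\mathcal C}$ if it is bimeromorphic to a K\"ahler manifold.

Our subject is the problem of recognizing the algebraicity of $X$ from the curvature of $L$. By Kodaira's theorem, $X$ is projective if $\theta>0$ everywhere. Grauert and Riemenschneider \cite{GR} conjectured that $X$ is Moishezon if $\theta>0$ on a dense set. This was proved by Siu \cite{S1}, \cite{S2} and Demailly \cite{D}, who showed that it suffices to have $\theta\ge0$ everywhere and $\theta>0$ at one point. Later the criterion was extended to singular metrics (see \cite{JS}, \cite{Bo}, \cite{P}) and, on K\"ahler manifolds, to transcendental classes (see \cite{DP}). In all these results the hypothesis forces the given class to have positive volume. None of them applies to a semipositive bundle with $\theta^n\equiv0$, because such a bundle is never big.

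One is thus led to ask whether any local condition on an {\it everywhere degenerate} curvature form implies algebraicity. A condition on the rank cannot do so. Indeed, the Hopf manifold $(\CC^n\setminus\{0\})/(z\sim2z)$ is not Moishezon, although the pull-back of ${\mathcal O}(1)$ from $\CC\PP^{n-1}$ has semipositive curvature of constant rank $n-1$. The condition that we use involves third derivatives of $\varphi$. Let $p$ be a point at which $\theta$ has nonzero kernel. We say that $\theta$ is {\it 2-nondegenerate} at $p$ if the equations
\begin{equation}
\sum_j\varphi_{j\bar k}(p)\,\xi^j=0,\qquad \sum_j\varphi_{j\bar k\bar l}(p)\,\xi^j=0,\qquad k,l=1,\dots,n,\label{2nd}
\end{equation}
have only the solution $\xi=0$. This is the usual 2-nondegeneracy, in the sense of CR-geometry (see Chapter XI in \cite{BER}), of the unit circle bundle in $-L$ at the points over $p$.

A smooth closed semipositive $(1,1)$-form $\theta$ will be called a {\it form of corank one} if $\theta^n\equiv0$ and the open set $U:=\{\theta^{n-1}\ne0\}$ is nonempty. Nothing is assumed about $X\setminus U$. On $U$ the kernel of $\theta$ is tangent to a smooth foliation $\cF$ by complex curves, the Monge--Amp\`ere foliation (see \cite{BK}). If a local $(1,0)$-field $\xi$ spans the kernel, then
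\begin{equation}
\sum_j\varphi_{j\bar k\bar l}\,\xi^j=-\sum_j\varphi_{j\bar k}\,\frac{\partial\xi^j}{\partial\bar z^l}.\label{twist}
\end{equation}
Hence $\theta$ is 2-nondegenerate at $p\in U$ exactly when $\bar\partial\xi\not\equiv0$ modulo $\xi$ at $p$. In particular, $\cF$ is a holomorphic foliation if and only if $U$ contains no 2-nondegenerate point. A leaf is called rational if it is biholomorphic to $\CC\PP^1$.

In this paper we answer the above question in corank one. The main result is an inequality for forms of corank one without rational leaves (see Theorem \ref{main}). It shows that a single 2-nondegenerate point makes $c_1(K_X)\cdot[\theta]^{n-1}$ positive, and it leads to the following criterion (see Corollary \ref{GRcor}).
\begin{quotation}
\noindent{\sl Let $L$ be semipositive, and suppose that at some point $\theta$ has rank $n-1$ and is 2-nondegenerate. If $\theta$ is real-analytic, or such points are dense, or $X\in{\mathcal C}$, then $K_X+mL$ is big for all large $m$. In particular, $X$ is Moishezon.}
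\end{quotation}
Thus the positivity that $L$ lacks is supplied by the canonical bundle. We know of no earlier criterion of this kind, even for K\"ahler manifolds.

The local input is classical. The failure of a Monge--Amp\`ere foliation to be holomorphic defines a negatively curved pseudometric on its leaves, which is also the curvature of the conormal bundle. This goes back to Bedford and Burns \cite{BB}, \cite{Bu}, and was developed by Duchamp and Kalka \cite{DK}, who drew cohomological consequences for nonsingular foliations. The local geometry of 2-nondegenerate closed $(1,1)$-forms is studied in \cite{MS}, and the foliations of semipositive forms in certain classes on K\"ahler manifolds in \cite{Br2}, \cite{Ko}. Our global argument is modelled on the Gauss--Bonnet theorem for measured foliations due to Connes \cite{Co} (see also \cite{Ca}) and on Brunella's use of the leafwise Poincar\'e metric for holomorphic foliations \cite{Br1}. These theorems do not apply here, since $\cF$ is not holomorphic, $U$ is not compact, and $X\setminus U$ need not be analytic or of measure zero. What allows us to proceed is that the leafwise metric obtained by dividing a volume form of $X$ by $\theta^{n-1}$ is always complete, has curvature bounded below and admits good cut-off functions.

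In Section \ref{model} we describe a homogeneous example, which shows that the hypotheses can be met and that the inequality is sharp. The main theorem is proved in Section \ref{general}. In Section \ref{rational} we show that, given one 2-nondegenerate point, a rational leaf is the only possible obstruction to algebraicity (see Theorem \ref{equiv}). Section \ref{applications} contains the criterion stated above, a holomorphy theorem for $\cF$, and vanishing and nonvanishing theorems for $K_X+mL$. Two questions remain open. We do not know whether one point suffices when $\theta$ is merely smooth and $X\notin{\mathcal C}$. For higher corank we obtain a result only if $\theta$ has constant rank and is 2-nondegenerate everywhere (see Proposition \ref{higher}).

\section{The model example}\label{model}

Set $r:=n-1$ and let $\HH$ be the upper half-plane. A point $(\zeta,z)\in\HH\times\CC^r$ determines $x,y\in\RR^r$ by $z=x+\zeta y$. Consider the form
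$$
\theta_0:=\ddb\,\frac{|\Im z|^2}{\Im\zeta}=\frac{i}{2\Im\zeta}\sum_{j=1}^r(dz^j-y^jd\zeta)\wedge(d\bar z^j-y^jd\bar\zeta)=\sum_{j=1}^rdx^j\wedge dy^j .
$$
It is semipositive of rank $r$ and invariant under the natural transitive action of ${\rm SL}(2,\RR)\ltimes\RR^{2r}$. Its kernel is spanned by $\partial/\partial\zeta+\sum y^j\partial/\partial z^j$. Since $y=\Im z/\Im\zeta$, formula (\ref{twist}) shows that $\theta_0$ is 2-nondegenerate everywhere. For $r=1$ the associated circle bundle is locally CR-equivalent to the tube over the light cone in $\RR^3$.

The leaves are the half-planes on which $x$ and $y$ are constant, and their Poincar\'e metric of curvature $-1$ has area form $P=i\,d\zeta\wedge d\bar\zeta/(2(\Im\zeta)^2)$. The density of the invariant volume form $P\wedge\theta_0^r$ is a constant multiple of $(\Im\zeta)^{-r-2}$. The resulting metric on the canonical bundle has curvature
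\begin{equation}
\Theta_0=P+\frac r2\,P.\label{modelcurv}
\end{equation}
The first summand comes from the cotangent bundle of the leaves and the second from their conormal bundle. In particular, $\Theta_0+m\theta_0>0$ for all $m>0$.

For $r=2$ the model has well-known compact quotients, the Kuga families of abelian surfaces with quaternionic multiplication over compact Shimura curves. On such a threefold $\theta_0$ descends to the Betti form, a positive multiple of which is the curvature of a relatively ample line bundle (see, e.g., \cite{Mok}). Pulling back by blow-ups and branched coverings, one obtains real-analytic examples of nonconstant rank.

\section{The general case}\label{general}

Fix a form $\theta$ of corank one on $X$, not necessarily with rational cohomology class, and keep the notation $r=n-1$. Since $\theta$ is closed, it is locally on $U$ the pull-back of a symplectic form on the space of plaques. Hence $\theta^r$ is a holonomy invariant transverse volume form, and for a 2-form $\alpha$ defined along the leaves the product $\alpha\wedge\theta^r$ is well defined. We identify conformal metrics on the leaves with their area forms.

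Choose a Hermitian form $\omega$ on $X$ and set $dV:=\omega^n$. If $v$ is the density of $dV$ in holomorphic coordinates, then $\Theta:=\ddb\log v$ represents $2\pi c_1(K_X)$. Define a smooth function $\lambda\ge0$ on $X$ and a metric $g$ on the leaves by
\begin{equation}
\omega\wedge\theta^r=\lambda\,dV,\qquad g:=\lambda^{-1}\omega|_{\cF}.\label{defg}
\end{equation}
Then $U=\{\lambda>0\}$ and $g\wedge\theta^r=dV$. Let $\kappa$ be the Gaussian curvature of $g$. Thus, if $g=a\,i\,d\zeta\wedge d\bar\zeta$ on a leaf, then $\kappa g=-\ddb\log a$. For a function $u$ on a leaf we define $\Delta u$ and $|\partial u|^2$ by
$$
\ddb u=(\Delta u)\,g,\qquad i\partial u\wedge\bar\partial u=|\partial u|^2g,
$$
so that $\Delta$ is half the Laplace--Beltrami operator. On the leaves covered by the disc we let $P$ be the Poincar\'e metric of curvature $-1$, and on all other leaves we set $P:=0$. The letters $c,C$ denote positive constants that depend only on $X,\omega,\theta$.

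Our first lemma generalizes (\ref{modelcurv}). It is a form of the computation in \cite{BB}, \cite{Bu}, \cite{DK}.

\begin{lemma}\label{local}\sl The smooth leafwise form $\gamma:=\Theta|_{\cF}+\kappa g$ satisfies
$$
0\le\gamma\le\frac r2\,P,
$$
and $\gamma>0$ exactly at the 2-nondegenerate points of $U$.
\end{lemma}

\pf Near a point of $U$ choose holomorphic coordinates $(\zeta,z)\in\CC\times\CC^r$ in which the plaques are graphs $z=\psi(\zeta,t)$, $t\in\RR^{2r}$, with $\psi$ smooth and holomorphic in $\zeta$. Fix a plaque $t=t_0$. After a linear change of $t=(x,y)$ we have $\theta=\sum dx^j\wedge dy^j$ at all points of this plaque. At these points, on the slices $\zeta={\rm const}$, we have
$$
dz=A(\zeta)\,dx+B(\zeta)\,dy,\qquad \theta=i\sum H_{j\bar k}\,dz^j\wedge d\bar z^k,
$$
where $A,B$ are holomorphic $r\times r$-matrices and $H>0$. The subspace $dy=0$ is Lagrangian, hence totally real, and so $A$ is invertible. Set $Z:=A^{-1}B$ and $\eta:=dx+Z\,dy=A^{-1}dz$. Since $\theta$ is a positive $(1,1)$-form on the slice, the Riemann bilinear relations show that $Z$ is symmetric, $Y:=\Im Z>0$, and
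$$
\sum dx^j\wedge dy^j=\frac i2\sum(Y^{-1})_{jk}\,\eta^j\wedge\bar\eta^k .
$$
Therefore
\begin{equation}
\det H=2^{-r}|\det A|^{-2}(\det Y)^{-1}.\label{detH}
\end{equation}
The identity $g\wedge\theta^r=dV$ says that $a\det H$ is a constant multiple of $v$. Applying $\ddb\log$ along the plaque, we obtain
\begin{equation}
\gamma=-\ddb\log\det Y=\frac14\tr\bigl(Y^{-1}Z'\,Y^{-1}\overline{Z'}\bigr)\,i\,d\zeta\wedge d\bar\zeta .\label{gamma}
\end{equation}
Thus $\gamma\ge0$, with equality exactly where $Z'=0$.

The kernel of $\theta$ is spanned by $\partial/\partial\zeta+\sum q^j\partial/\partial z^j$, where $q:=\partial\psi/\partial\zeta$ is regarded as a function of $(\zeta,z)$. This function is holomorphic along the leaves, and on the slices $dq=A'\eta+AZ'dy$. The form $Z'dy$ vanishes on the maximal totally real subspace $dy=0$, so it is complex-linear only if $Z'=0$. Hence $\bar\partial q\ne0$ exactly where $Z'\ne0$, and the last claim of the lemma follows from (\ref{twist}).

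The frame $\partial/\partial x,\partial/\partial y$ of the normal bundle is parallel under holonomy. Continuing it along the leaf, we extend $Z$ to a holomorphic map from the universal cover $\Sigma$ of the leaf to the Siegel half-space. A Cayley transform turns $Z$ into a map $W$ to the domain of symmetric matrices of operator norm less than one, and $\gamma=-\ddb\log\det(I-W\overline W)$. If $\Sigma$ is $\CC$ or $\CC\PP^1$, then $W$ is constant and $\gamma=0$. If $\Sigma$ is the unit disc, by homogeneity it is enough to estimate $\gamma$ at the origin when $W(0)=0$. There the coefficient of $\gamma$ is $\tr(W'\overline{W'})$, which is at most $r$ by the Schwarz lemma, while that of $P$ equals 2.\qed

Next we examine the behaviour of $g$ near $X\setminus U$.

\begin{lemma}\label{geometry}\sl The following holds:

\noindent{\rm (i)} $\kappa\ge-C$, and along the leaves $|\partial\log\lambda|^2\le C$ and $|\Delta\log\lambda|\le C$;

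\noindent{\rm (ii)} the metric $g$ is complete on every leaf;

\noindent{\rm (iii)} the universal cover of every nonrational leaf has infinite $g$-area.
\end{lemma}

\pf By (\ref{defg}), the restriction to the leaves of a smooth $(1,1)$-form on $X$ is $O(\lambda)g$. Hence $\kappa g=\gamma-\Theta|_{\cF}\ge-Cg$ and $|\Delta\lambda|\le C\lambda$. Since $\lambda$ is a nonnegative smooth function on a compact manifold, Taylor's formula gives Glaeser's inequality $|d\lambda|_\omega^2\le C\lambda$. A vector of $g$-length one has $\omega$-length $\sqrt\lambda$, so $|\partial\log\lambda|^2\le C$. As $\Delta\log\lambda=\lambda^{-1}\Delta\lambda-|\partial\log\lambda|^2$, we obtain (i).

On a leafwise path of finite $g$-length the function $\log\lambda$ is bounded by (i). Such a path stays in a compact subset of $U$ and has finite $\omega$-length. It therefore converges to a point of $U$ and eventually lies in one plaque. This proves (ii).

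Let $\Sigma$ be the universal cover of a leaf and $o\in\Sigma$ a point over $p\in U$. By Glaeser's inequality $\sqrt\lambda$ is Lipschitz. Hence, in a chart from a fixed finite atlas, $\lambda$ is comparable with $\lambda(p)$ on the ball of radius $2\rho:=c\sqrt{\lambda(p)}$ centered at $p$. Over this ball $g$ is comparable with $\lambda(p)^{-1}g_e$, where $g_e$ is the metric induced by the Euclidean one. By (ii), the $g_e$-balls in $\Sigma$ with center $o$ and radius $s\le\rho$ are relatively compact. Let ${\mathcal A}(s)$ be their $g_e$-area. On a complex curve the Laplace--Beltrami operator of $g_e$ takes the squared Euclidean distance from $p$ to the constant 4. The divergence theorem then gives the usual monotonicity inequality $4{\mathcal A}(s)\le2s{\mathcal A}'(s)$ for almost all $s$, whence ${\mathcal A}(\rho)\ge\pi\rho^2$. Consequently, the $g$-areas of all unit $g$-balls in $\Sigma$ have a common positive lower bound. If the leaf is not rational, $\Sigma$ is complete and noncompact, and so it contains infinitely many disjoint unit balls.\qed

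For the rest of this section we assume that no leaf is rational. We wish to compare $g$ with $P$. Since $P$ vanishes on the leaves covered by $\CC$, we perturb the equation for a metric $e^hg$ of curvature $-1$. For $0\le\varepsilon\le1$ consider, on the universal cover $\Sigma$ of a leaf, the equation
\begin{equation}
\Delta h=\kappa-\varepsilon+e^h .\label{liouville}
\end{equation}
A smooth function with $\Delta h\ge\kappa-\varepsilon+e^h$ is called a subsolution. Let $h_\varepsilon$ be the supremum of all subsolutions on $\Sigma$, with $h_\varepsilon\equiv-\infty$ if there are none. It is invariant under deck transformations and thus defines a function on $U$. Clearly $h_\varepsilon\ge h_0$, and the Ahlfors--Schwarz lemma shows that
\begin{equation}
e^{h_0}g=P.\label{h0}
\end{equation}
Fix $C_1\ge1$ such that $\kappa\ge1-C_1$ on $U$.

\begin{lemma}\label{envelope}\sl One has $e^{h_\varepsilon}\le C_1$, and $h_\varepsilon$ is upper semicontinuous on $U$. If $\varepsilon>0$, then on every leaf $h_\varepsilon$ is a finite smooth solution of {\rm (\ref{liouville})}.
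\end{lemma}

\pf Let $h$ be a subsolution. Then $f:=e^h$ satisfies $\Delta f\ge f(f-C_1)$, and for $u:=(1+f)^{-1/2}$ we get
$$
u\,\Delta u\le3|\partial u|^2-\frac{f(f-C_1)}{2(1+f)^2}.
$$
The surface $\Sigma$ is complete and has curvature bounded below. By the Omori--Yau maximum principle (see \cite{CY}), there is a sequence of points along which $u\to\inf u$, $|\partial u|\to0$ and $\liminf\Delta u\ge0$. It follows that $f\le C_1$.

Suppose that a subsolution exists on $\Sigma$, and exhaust $\Sigma$ by smoothly bounded discs $D_j$. The constant $\log C_1$ is a supersolution, so (\ref{liouville}) has a solution $h^{(j)}\le\log C_1$ on $D_j$ with boundary value $\log C_1$. By the comparison principle, the functions $h^{(j)}$ decrease with $j$ and majorize every subsolution on $\Sigma$. By elliptic estimates their limit is a smooth solution, which must be $h_\varepsilon$.

We now show that subsolutions exist if $\varepsilon>0$. When $\Sigma$ is the disc, $\log(P/g)$ is one. Let $\Sigma=\CC$ and $g=a\,i\,d\zeta\wedge d\bar\zeta$. In terms of $b:=ae^h$ the required inequality reads
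\begin{equation}
(\log b)_{\zeta\bar\zeta}+\varepsilon a\ge b.\label{subsol}
\end{equation}
By Lemma \ref{geometry}(iii), there is a smooth compactly supported function $\sigma$ with $0\le\sigma\le\varepsilon a$ whose Lebesgue integral is $3\pi$. The convolution $w:=\pi^{-1}\sigma*\log|\zeta|^2$ satisfies $w_{\zeta\bar\zeta}=\sigma$ and $w=3\log(1+|\zeta|^2)+O(1)$. For $b:=\delta(1+|\zeta|^2)e^{-w}$ the left-hand side of (\ref{subsol}) is at least $(1+|\zeta|^2)^{-2}$, and so (\ref{subsol}) holds if $\delta>0$ is small.

It remains to prove semicontinuity. Let $p_j\to p$ in $U$ and $h_\varepsilon(p_j)\to\ell>-\infty$. Let $\Sigma$ be the universal cover of the leaf through $p$ and $o\in\Sigma$ a point over $p$. Compact discs in $\Sigma$ have no holonomy and thus can be lifted to nearby leaves. This gives immersions $\iota_j$ into the leaves through $p_j$, with $\iota_j(o)=p_j$, which are defined on discs exhausting $\Sigma$ and converge to the covering projection in $C^\infty_{\rm loc}$. The functions $h_\varepsilon\circ\iota_j$ solve (\ref{liouville}) for the Riemannian metrics $\iota_j^*g\to g$. They are bounded above, are bounded at $o$, and have locally uniformly bounded Laplacians. By Harnack's inequality and elliptic estimates, a subsequence converges to a solution on $\Sigma$ with value $\ell$ at $o$. Hence $\ell\le h_\varepsilon(p)$.\qed

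To pass from intersection numbers to sections we use Demailly's holomorphic Morse inequality \cite{D}. It implies that a Hermitian line bundle with curvature $\alpha$ on a compact complex manifold is big if $\int_{X(\alpha,\le1)}\alpha^n>0$. Here $X(\alpha,\le1)$ is the set where $\alpha$ is nondegenerate and has at most one negative eigenvalue.

\begin{lemma}\label{morse}\sl Let $L$ be a line bundle whose curvature $\theta$ is a form of corank one, rational leaves being allowed. If $E$ is a line bundle with $E\cdot L^{n-1}>0$, then $E+mL$ is big for all large $m$.
\end{lemma}

\pf Let $\beta$ be the curvature of a smooth metric on $E$, and set $\alpha_m:=\beta+m\theta$. Since $\theta^n\equiv0$, the forms $m^{1-n}\alpha_m^n$ converge uniformly to $n\,\beta\wedge\theta^{n-1}$, and the limit vanishes off $U$. At a fixed point of $U$, for large $m$ the form $\alpha_m$ is positive on a hyperplane. So either this point lies in $X(\alpha_m,\le1)$, or $\alpha_m^n$ vanishes at it. By dominated convergence,
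$$
m^{1-n}\int_{X(\alpha_m,\le1)}\alpha_m^n\longrightarrow n\int_X\beta\wedge\theta^{n-1}>0,
$$
and the lemma follows.\qed

Our main result can now be formulated.

\begin{theorem}\label{main}\sl Let $\theta$ be a form of corank one without rational leaves on a compact complex manifold $X$. Then the following holds:

\noindent{\rm (i)} one has
\begin{equation}
2\pi c_1(K_X)\cdot[\theta]^{n-1}\ \ge\ \int_U(P+\gamma)\wedge\theta^{n-1}\ \ge\ \frac{n+1}{n-1}\int_U\gamma\wedge\theta^{n-1};\label{ineq}
\end{equation}

\noindent{\rm (ii)} if $\theta$ is the curvature of a line bundle $L$ and is 2-nondegenerate at a point of $U$, then $K_X\cdot L^{n-1}>0$, the bundle $K_X+mL$ is big for all large $m$, and $X$ is Moishezon.
\end{theorem}

\pf By (\ref{h0}) and Lemma \ref{envelope}, the function $P/g$ is Borel and bounded. Lemma \ref{local} then shows that $\gamma/g$ and $\kappa$ are bounded on $U$. Since $U$ has finite volume, all the integrals below converge.

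Choose a smooth function $\chi:\RR\to[0,1]$ equal to 0 on $(-\infty,-2]$ and to 1 on $[-1,\infty)$, and set $\chi_j:=\chi(j^{-1}\log\lambda)$. These functions have compact support in $U$ and tend to 1 on $U$. By Lemma \ref{geometry}(i),
\begin{equation}
|\Delta\chi_j|\le C/j.\label{cutoff}
\end{equation}
Fix $0<\varepsilon\le1$ and $s>0$, and write $h:=h_\varepsilon$. The function $u_s:=\log(e^h+s)$ is bounded, Borel and leafwise smooth. As a convex increasing function of $h$, it satisfies
$$
\Delta u_s\ge\frac{e^h}{e^h+s}\,\Delta h=\frac{e^h}{e^h+s}\,(\kappa-\varepsilon+e^h).
$$
Split $\chi_j$ into finitely many smooth nonnegative functions supported in foliation boxes. For each of them apply Green's formula on every plaque and integrate against the transverse measure $\theta^r$. Since $g\wedge\theta^r=dV$, summation gives
$$
\int_U\chi_j\,\frac{e^h}{e^h+s}\,(\kappa-\varepsilon+e^h)\,dV\le\int_Uu_s\,\Delta\chi_j\,dV .
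$$
By (\ref{cutoff}), the right-hand side tends to zero as $j\to\infty$. We then let $s\to0$. Since $h$ is finite everywhere, dominated convergence yields
$$
\int_U(\kappa+e^{h_\varepsilon})\,dV\le\varepsilon\int_XdV .
$$
As $e^{h_\varepsilon}g\ge P$ and $\varepsilon$ is arbitrary, it follows that $-\int_U\kappa\,dV\ge\int_UP\wedge\theta^r$. The form $\theta^r$ vanishes off $U$, and therefore
$$
\int_X\Theta\wedge\theta^r=\int_U(\gamma-\kappa g)\wedge\theta^r\ge\int_U(\gamma+P)\wedge\theta^r .
$$
This is the first inequality in (\ref{ineq}). The second one holds because $P\ge2\gamma/r$.

Under the assumptions of (ii), the continuous form $\gamma\ge0$ is positive somewhere by Lemma \ref{local}. Hence $K_X\cdot L^{n-1}>0$, and Lemma \ref{morse} applies with $E=K_X$.\qed

For the compact quotients of Section \ref{model} we have $Z=\zeta I$ and $\gamma=rP/2$. By (\ref{modelcurv}), both inequalities in (\ref{ineq}) are then equalities.

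\section{Rational leaves and algebraicity}\label{rational}

Inequality (\ref{ineq}) can fail if there are rational leaves, as one sees by pulling back a K\"ahler form from the base of a $\CC\PP^1$-bundle. In that example, however, the foliation is holomorphic. We now show that this is typical.

\begin{lemma}\label{spheres}\sl Let $\theta$ be a form of corank one that has a rational leaf. Then $\cF$ is holomorphic on a nonempty open subset of $U$. If $\theta$ is real-analytic or $X\in{\mathcal C}$, then $\cF$ is holomorphic on all of $U$.
\end{lemma}

\pf By the Reeb stability theorem, a rational leaf $R$ has a saturated neighborhood $V\subset U$ on which $\cF$ is a trivial smooth fibration by spheres. By Lemma \ref{local}, $\gamma=0$ on $V$, and so $\cF$ is holomorphic there.

Let $\theta$ be real-analytic, and in a chart of $X$ let $(\Phi^{\bar mj})$ be the adjugate of the matrix $(\varphi_{j\bar k})$. Its rows vanish off $U$ and span the kernel of $\theta$ on $U$. Hence the set $N$ of 2-nondegenerate points of $U$ is locally the complement of the common zero set of the real-analytic functions $\sum_j\Phi^{\bar mj}\varphi_{j\bar k\bar l}$. Thus $X\setminus N$ is a real-analytic subset of the connected manifold $X$. It contains $V$, and so $N=\emptyset$.

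Now let $X\in{\mathcal C}$. The leaves near $R$ form a holomorphic family of cycles over a ball. This family lies in an irreducible component ${\mathcal B}$ of the cycle space of $X$, and ${\mathcal B}$ is compact by Fujiki's theorem \cite{F}. Every cycle in ${\mathcal B}$ is homologous to $R$, so the integral of $\theta$ over it is zero. As $\theta\ge0$, the tangent lines to its support lie in the kernel of $\theta$.

The graph of the family is a compact analytic subset of ${\mathcal B}\times X$. Its image in $X$ is analytic and contains $V$. Hence some irreducible component $\Gamma$ of the graph is mapped onto $X$ by the projection $\pi$. On a dense open subset $\Gamma^0\subset\Gamma$ the graph is smooth, $\pi$ is a submersion, and the projection to ${\mathcal B}$ has constant rank and one-dimensional fibers. The set $\pi(\Gamma^0)$ is dense in $X$. Near a point $p\in\pi(\Gamma^0)\cap U$ choose a holomorphic section $\tau$ of $\pi$ with values in $\Gamma^0$. Let $\Xi$ be a nowhere vanishing holomorphic vector field near $\tau(p)$ tangent to the fibers over ${\mathcal B}$. Then $d\pi(\Xi)\circ\tau$ is a nowhere vanishing holomorphic vector field in the kernel of $\theta$, so $p\notin N$ by (\ref{twist}). Since $N$ is open, it is empty.\qed

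Combined with Theorem \ref{main}, the lemma gives a complete characterization.

\begin{theorem}\label{equiv}\sl Let the curvature of $L$ be a form of corank one that is 2-nondegenerate at a point of $U$. Then the following conditions are equivalent:

\noindent{\rm (i)} no leaf is rational;

\noindent{\rm (ii)} $K_X\cdot L^{n-1}>0$;

\noindent{\rm (iii)} $K_X+mL$ is big for all large $m$;

\noindent{\rm (iv)} $X$ is Moishezon;

\noindent{\rm (v)} $X\in{\mathcal C}$.
\end{theorem}

\pf Theorem \ref{main} gives (i)$\Rightarrow$(ii), and Lemma \ref{morse} gives (ii)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear, and (v)$\Rightarrow$(i) follows from Lemma \ref{spheres}.\qed

\section{Applications of Theorem \ref{main}}\label{applications}

We begin with the criterion announced in the introduction.

\begin{corollary}\label{GRcor}\sl Let $L$ be a semipositive line bundle on a compact complex manifold $X$. Suppose that the set $N$ of points at which its curvature $\theta$ has rank $n-1$ and is 2-nondegenerate is nonempty. Assume one of the following:

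\noindent{\rm (a)} $\theta$ is real-analytic;

\noindent{\rm (b)} $N$ is dense in $X$;

\noindent{\rm (c)} $X\in{\mathcal C}$;

\noindent{\rm (d)} $X$ contains no smooth rational curve.

\noindent Then $K_X+mL$ is big for all large $m$. Thus $X$ is Moishezon, and it is projective if it is K\"ahler.
\end{corollary}

\pf If $\theta>0$ at some point, then $L$ is big by the theorem of Siu and Demailly, and hence so is $K_X+mL$ for large $m$. Otherwise $\theta$ is a form of corank one. It has no rational leaves: in case (d) this is obvious, and in the other cases it follows from Lemma \ref{spheres}. Now Theorem \ref{main} applies. The last assertion is Moishezon's theorem that a K\"ahler Moishezon manifold is projective \cite{Moi}.\qed

Read in the opposite direction, our results say that Monge--Amp\`ere foliations on nonalgebraic manifolds are holomorphic.

\begin{corollary}\label{holom}\sl Let $\theta$ be a form of corank one, and assume that $\theta$ is real-analytic or $X\in{\mathcal C}$. Then $\cF$ is holomorphic in each of the following cases:

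\noindent{\rm (i)} $\theta$ is the curvature of a line bundle and $X$ is not Moishezon;

\noindent{\rm (ii)} $c_1(K_X)\cdot[\theta]^{n-1}\le0$.

\noindent In both cases, either some leaf is rational, or the leaf through almost every point of $U$ is covered by $\CC$.
\end{corollary}

\pf By Lemma \ref{morse}, (i) implies (ii). If there is a rational leaf, we use Lemma \ref{spheres}. If there is none, (\ref{ineq}) shows that $\gamma\equiv0$ and that $P=0$ almost everywhere.\qed

Bigness concerns high multiples of $K_X+mL$. The next corollary produces sections of this bundle itself. It also shows that $L$ obeys the Kodaira vanishing theorem although $L^n=0$.

\begin{corollary}\label{sections}\sl Let $L$ satisfy the hypothesis and the equivalent conditions of Theorem {\rm \ref{equiv}}. Then $H^q(X,K_X+mL)=0$ for all $q,m\ge1$, and
$$
h^0(X,K_X+mL)=\frac{K_X\cdot L^{n-1}}{2\,(n-1)!}\,m^{n-1}+O(m^{n-2}),
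$$
where the leading coefficient is positive. Moreover, $K_X+mL$ has a nonzero section for all but at most $n-1$ values of $m\ge1$.
\end{corollary}

\pf The groups $H^q(X,K_X+mL)$ do not change if $X$ is replaced by a smooth modification and $L$ by its pull-back. The 2-nondegenerate points of $U$ form an open set, so the hypothesis is preserved as well. In proving the vanishing we may therefore assume that $X$ is K\"ahler.

Let $u$ be a harmonic $(n,q)$-form with values in $mL$. As in \cite{T}, the Bochner--Kodaira--Nakano identity shows that $*u$ is a holomorphic $(n-q,0)$-form with values in $mL$, and that at every point
$$
\sum_{|J|=q}\Bigl(\sum_{j\in J}\mu_j\Bigr)|u_J|^2=0 .
$$
Here $\mu_1\le\dots\le\mu_n$ are the eigenvalues of $\theta$, and $u_J$ are the coefficients of $u$ in a unitary frame that diagonalizes $\theta$. On $U$ only $\mu_1$ vanishes. Hence $u=0$ on $U$ if $q\ge2$. If $q=1$, write $*u$ locally as the contraction of a holomorphic frame of $K_X+mL$ with a holomorphic vector field $\xi$. The above identity says that $\xi$ lies in the kernel of $\theta$, and by (\ref{twist}) it vanishes at all 2-nondegenerate points. In both cases $*u$ vanishes on a nonempty open set, and so $u\equiv0$.

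Consequently $h^0(X,K_X+mL)=\chi(X,K_X+mL)$ for $m\ge1$. Since $L^n=0$, the Riemann--Roch theorem shows that this is a polynomial in $m$ with the stated leading term. Its degree is exactly $n-1$, so it has at most $n-1$ roots.\qed

In terms of the Levi problem, we obtain the following.

\begin{corollary}\label{bergman}\sl For $L$ as in Corollary {\rm \ref{sections}}, the unit disc bundle in $-L$ is a pseudoconvex domain with no strictly pseudoconvex boundary point whose space of square-integrable holomorphic $(n+1)$-forms is infinite-dimensional.
\end{corollary}

\pf Locally the domain is given by $|w|^2e^{\varphi}<1$, and the Levi form of its boundary is $\theta$. A section $s$ of $K_X+mL$ with $m\ge1$ defines the holomorphic form $w^{m-1}s\wedge dw$ on the total space of $-L$. Nonzero forms that correspond to distinct $m$ are linearly independent.\qed

We end with the one case of arbitrary corank in which the local computation is sufficient.

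\begin{proposition}\label{higher}\sl If the curvature $\theta$ of $L$ is semipositive, has constant rank $r<n$ and is 2-nondegenerate at every point, then $K_X+mL$ is ample for all large $m$.
\end{proposition}

\pf The leaves now have dimension $d:=n-r$. The construction of $Z$ in the proof of Lemma \ref{local} and formula (\ref{detH}) remain valid with $\zeta\in\CC^d$. The same computation shows that a vector tangent to a leaf satisfies (\ref{2nd}) if and only if it is annihilated by $dZ$. Hence $Z$ is an immersion, and $\gamma:=-\ddb\log\det\Im Z$ is a leafwise K\"ahler metric, which depends smoothly on the point of $X$. The Siegel half-space has nonpositive holomorphic bisectional curvature, and therefore so do its complex submanifolds. Thus ${\rm Ric}(\gamma)\le0$. By (\ref{detH}), the metric on $K_X$ defined by the volume form $\gamma^d\wedge\theta^r$ has curvature $\Theta$ with
$$
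\Theta|_{\cF}=\gamma-{\rm Ric}(\gamma)>0 .
$$
Since $X$ is compact, $\Theta+m\theta>0$ for large $m$, and Kodaira's theorem applies.\qed

\end{document}
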